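# A short proof that almost-minimal maps lose no energy on degenerating collars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huxol, Rupflin and Topping proved that almost-minimal maps, restricted to a degenerating hyperbolic collar, converge to a full bubble branch with no loss of energy. We give a short proof. The deep input of the original argument, the Rupflin–Topping uniform Poincaré inequality for quadratic differentials, is derived here from one application of Cauchy's formula on the universal cover. This also gives a sharp constant independent of the genus. The decay estimates on the collar are replaced by one integration by parts.

## 1. The theorem

### Notation

Let $N\subset\mathbb R^K$ be an isometrically embedded closed Riemannian manifold. Let $(M,g)$ be a closed oriented hyperbolic surface, and write $g=\rho^2|dz|^2$ in a local complex coordinate $z=x+iy$. A smooth map $u:M\to N$ has energy $E(u)=\frac12\int|\nabla u|^2\,dx\,dy$. Its tension is $\tau_g(u)=\rho^{-2}\tau(u)$, where $\tau(u)$ is the part of $\Delta u=u_{xx}+u_{yy}$ tangent to $N$. The normal part is given by the second fundamental form, so
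$$|\Delta u|\le|\tau(u)|+A|\nabla u|^2,\qquad A=A(N).\tag{1}$$
The Hopf differential is $\Phi(u)=\phi\,dz^2$, where
$$\phi=4u_z\cdot u_z=|u_x|^2-|u_y|^2-2i\,u_x\cdot u_y .$$
For a quadratic differential $\Psi=\psi\,dz^2$ we set $|\Psi|=\rho^{-2}|\psi|$ and $|\bar\partial\Psi|=\rho^{-3}|\psi_{\bar z}|$. These norms differ from those of [HRT, RT2] by fixed numerical factors. Thus
$$\|\Psi\|_{L^1}=\int|\psi|\,dx\,dy,\qquad \|\bar\partial\Psi\|_{L^1}=\int\rho^{-1}|\psi_{\bar z}|\,dx\,dy .$$
Let $P_g$ be the $L^2$-orthogonal projection onto the holomorphic quadratic differentials.

Write $Z(a,b)=(a,b)\times S^1$, with coordinates $(s,\theta)$ and $S^1=\mathbb R/2\pi\mathbb Z$. By the collar lemma [R], a simple closed geodesic of length $\ell$ has a neighbourhood, its *collar*, isometric to $Z(-X,X)$ with the metric $\rho^2(ds^2+d\theta^2)$, where
$$\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad X=\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).$$
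As $\ell\to0$ we have $X\to\infty$ and $\sup\rho=\ell/(2\pi\tanh\frac\ell2)\to1/\pi$.

### Bubble branches

The theorem is phrased in terms of the classical compactness theorem on a fixed domain [SU, St, DT, QT, LW], which we recall.

Let $f_n$ be smooth maps into $N$, defined on sets exhausting the flat cylinder $Z=\mathbb R\times S^1$, with bounded energy and $\|\tau(f_n)\|_{L^2}\to0$. Then, along a subsequence, there are a harmonic map $f:Z\to N$ and a finite set $S\subset Z$ with the following properties.

**(a)** $f_n\to f$ weakly in $W^{1,2}_{loc}(Z)$ and strongly in $W^{2,2}_{loc}(Z\setminus S)$.

**(b)** For each $p\in S$ there is a finite nonempty family of nonconstant harmonic maps $\omega_j:S^2=\mathbb R^2\cup\{\infty\}\to N$, with points $a_n^j\to p$ and scales $r_n^j\to0$, such that $f_n(a^j_n+r^j_n\,\cdot)\to\omega_j$ weakly in $W^{1,2}_{loc}(\mathbb R^2)$.

**(c)** For $j\ne k$ we have $r_n^j/r_n^k+r_n^k/r_n^j+|a_n^j-a_n^k|^2/(r_n^jr_n^k)\to\infty$. On small discs $U$ about $p$, we have $E(f_n;U)\to E(f;U)+\sum_jE(\omega_j)$ and
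$$f_n-\sum_j\Big(\omega_j\Big(\frac{\cdot-a_n^j}{r_n^j}\Big)-\omega_j(\infty)\Big)\to f\quad\text{in }L^\infty(U)\cap W^{1,2}(U).$$

When (a)–(c) hold, one says that $f_n$ *converges to a bubble branch*. Its *bubbles* are the $\omega_j$, together with $f$ if $f$ is nonconstant; in that case $f$ extends to a harmonic sphere [SU]. The branch is *nontrivial* if it has a bubble.

Every nonconstant harmonic sphere has energy at least some $\varepsilon_0=\varepsilon_0(N)>0$ [SU]. We use only the following two immediate consequences of (a) and (b).

**(B1)** If the branch is trivial, then $f_n$ converges locally uniformly to a constant. Indeed $S=\emptyset$, $f$ is constant, and $W^{2,2}_{loc}$ embeds in $C^0_{loc}$.

**(B2)** If the branch is nontrivial, then $E(f_n;Z(-R,R))\ge\varepsilon_0/2$ for some $R$ and all large $n$. This follows from the conformal invariance and weak lower semicontinuity of the energy.

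### Statement

**Theorem 1.** *Let $(M_n,g_n)$ be closed oriented hyperbolic surfaces containing simple closed geodesics of lengths $\ell_n\to0$, with collars $Z(-X_n,X_n)$. Let $u_n:M_n\to N$ be smooth maps with*
$$E(u_n)\le E_0,\qquad\|\tau_{g_n}(u_n)\|_{L^2(M_n)}\to0,\qquad\|P_{g_n}\Phi(u_n)\|_{L^1(M_n)}\to0 .$$
*After passing to a subsequence, there are an integer $\bar m\ge1$ and numbers*
$$-X_n=s_n^0<s_n^1<\dots<s_n^{\bar m}=X_n,\qquad s_n^m-s_n^{m-1}\to\infty,$$
*such that the following hold, where $I_n^m(\lambda)=(s_n^{m-1}+\lambda,\,s_n^m-\lambda)$.*

**(i)** *For $1\le m\le\bar m-1$, the maps $u_n(s_n^m+\cdot,\cdot)$ converge to a nontrivial bubble branch.*

**(ii)** *For $1\le m\le\bar m$, the connecting cylinders are mapped near curves:*
$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}\sup_{s\in I_n^m(\lambda)}\operatorname{osc}(u_n;\{s\}\times S^1)=0 .$$

**(iii)** *For $1\le m\le\bar m$, no energy is lost on them:*
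$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}E\big(u_n;I_n^m(\lambda)\times S^1\big)=0 .$$

Conclusions (i)–(iii) are what [HRT] calls *convergence to a full bubble branch with no loss of energy*. The almost-minimal maps of [HRT] have fixed genus and satisfy $\|P_{g_n}\Phi(u_n)\|_{L^2}\to0$. The area is then fixed, so our $L^1$ hypothesis follows by Cauchy–Schwarz. Hence Theorem 1 contains the main theorem of that paper, [HRT, Theorem 1.11].

## 2. Previous work, and what is new

The proof in [HRT] has two parts.

The global part is the inequality $\|\Psi-P_g\Psi\|_{L^1}\le C\|\bar\partial\Psi\|_{L^1}$ of Rupflin and Topping [RT2], where $C$ is a non-explicit constant depending on the genus. It is proved by contradiction. The argument uses the nondegenerate case from [RT1], Deligne–Mumford compactness, the convergence of projections on degenerating surfaces from [RTZ], and a construction of holomorphic differentials concentrated on a single collar.

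The local part is exponential decay of the angular energy, in the tradition of [QT, LW]. It uses a small-energy $W^{2,2}$ estimate, a trace estimate, a second-order differential inequality and an ODE comparison.

There are recent alternatives to the local part. Li, Liu and Zhu [LLZ] prove energy identities on long flat cylinders, with no loss of energy if one assumes $\|\Phi\|_{L^1}\to0$. Li and Qi [LQ] control the angular energy by three-circle inequalities. These results do not supply the global part, and I know of no earlier proof of the theorem that is independent of [RT2].

The proof below replaces both parts.

1. **The global inequality is proved directly** (Proposition 2), with constant $4$ in every genus. No compactness argument, thick–thin decomposition or estimate for holomorphic differentials is needed. This is the main new point.
2. **No decay estimate is needed.** Taking a maximal family of bubble branches gives (i) and (ii) at once. Then (iii) follows by testing the equation with $u$ minus its circular mean (Lemma 4). This test function is classical and goes back, in a slightly different form, to [SU] and [DT].

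Besides the background in Section 1, which is needed to state the theorem, we use only textbook facts: the Hodge theorem, the Cauchy–Pompeiu formula and Wirtinger's inequality. The fixed-domain energy identity and no-neck property (c) enter none of our estimates. They are merely part of the meaning of (i).

## 3. The Hopf differential is small

**Proposition 2.** *On every closed oriented hyperbolic surface, every smooth quadratic differential $\Psi$ satisfies*
$$\|\Psi-P_g\Psi\|_{L^1}\le4\,\|\bar\partial\Psi\|_{L^1}.$$

*Proof.* Replacing $\Psi$ by $\Psi-P_g\Psi$, we may assume that $P_g\Psi=0$.

*Step 1: decomposition.* For any smooth vector field $v\,\partial_z$ and any smooth quadratic differential $\psi\,dz^2$, Stokes' theorem for the global $1$-form $\psi v\,dz$ gives
$$\int_M\psi\,v_{\bar z}\,dx\,dy=-\int_M\psi_{\bar z}\,v\,dx\,dy.\tag{2}$$
The elliptic operator $\bar\partial:v\mapsto v_{\bar z}$ maps vector fields to Beltrami differentials $\mu\,d\bar z/dz$, which carry the inner product $\int\mu\bar\nu\rho^2\,dx\,dy$. By the Hodge theorem [W, Ch. IV], every smooth $\mu$ equals $v_{\bar z}+\nu$, with $v$ and $\nu$ smooth and $\nu$ orthogonal to the range of $\bar\partial$. By (2), this orthogonality says that $\rho^2\bar\nu\,dz^2$ is holomorphic. So
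$$\mu=v_{\bar z}+\rho^{-2}\bar h,\qquad h\,dz^2\ \text{holomorphic on }M.\tag{3}$$

*Step 2: if $|\mu|\le1$, then $\rho|v|\le4$.* Both $|\mu|$ and $\rho|v|$ are well-defined functions on $M$. Fix $p\in M$ and lift (3) to the unit disc by a universal covering that sends $0$ to $p$. There $\rho=2/(1-|z|^2)$. Since $M$ is compact, $\rho|v|$ is bounded, so $v(z)\to0$ uniformly as $|z|\to1$.

For $r<1$, the Cauchy–Pompeiu formula reads
$$v(0)=\frac1{2\pi}\int_0^{2\pi}v(re^{it})\,dt-\frac1\pi\int_{|z|<r}\frac{\mu-\rho^{-2}\bar h}{z}\,dx\,dy .$$
The term containing $h$ integrates to zero. Indeed $\rho$ is radial, and
$$\bar h/z=\overline{zh}/|z|^2\quad\text{has mean zero on each circle centred at }0,\tag{4}$$
because $zh$ is holomorphic and vanishes at $0$. Letting $r\to1$, we obtain
$$|v(0)|\le\frac1\pi\int_{|z|<1}\frac{dx\,dy}{|z|}=2 .$$
Since $\rho(0)=2$, this gives $\rho|v|\le4$ at $p$.

*Step 3: duality.* As $P_g\Psi=0$, we have $\int_M\psi\rho^{-2}\bar h\,dx\,dy=0$. So for every smooth $\mu$ with $|\mu|\le1$, (3), (2) and Step 2 give
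$$\Big|\int_M\psi\mu\,dx\,dy\Big|=\Big|\int_M\psi_{\bar z}\,v\,dx\,dy\Big|\le4\int_M\rho^{-1}|\psi_{\bar z}|\,dx\,dy=4\|\bar\partial\Psi\|_{L^1}.$$
Take $\mu=\rho^{-2}\bar\psi/\sqrt{|\Psi|^2+\varepsilon}$ and let $\varepsilon\downarrow0$. The left side tends to $\|\Psi\|_{L^1}$. ∎

The case $h=0$ of Step 2 is a known infinitesimal form of Teichmüller's displacement theorem; see for instance Astorg [A]. The additional observation is (4): the Cauchy kernel annihilates the second term of (3), so $h$ never has to be estimated.

**Corollary 3.** *Every smooth map $u:M\to N$ satisfies*
$$\|\Phi(u)\|_{L^1}\le\|P_g\Phi(u)\|_{L^1}+4\sqrt{2E(u)}\,\|\tau_g(u)\|_{L^2}.$$

*Proof.* Since $u_x$ and $u_y$ are tangent to $N$,
$$\phi_{\bar z}=2\Delta u\cdot u_z=\rho^2\tau_g(u)\cdot(u_x-iu_y).$$
Hence $|\bar\partial\Phi(u)|\le|\tau_g(u)|\,|du|_g$. Apply Cauchy–Schwarz and Proposition 2. ∎

## 4. Thin cylinders carry little energy

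**Lemma 4.** *Let $a<b$, and let $u$ be a smooth map from the flat cylinder $Q=[a-1,b+1]\times S^1$ to $N$. Suppose that $E(u;Q)\le E_0$ and that $u$ has oscillation at most $\delta$ on every circle $\{s\}\times S^1\subset Q$. Then, with $C=C(N,E_0)$,*
$$E(u;Z(a,b))\le C\big(\delta+\|\tau(u)\|_{L^2(Q)}\big)+\tfrac12\|\Phi(u)\|_{L^1(Q)} .$$

*Proof.* Let $w(s,\theta)=u(s,\theta)-\frac1{2\pi}\int_0^{2\pi}u(s,t)\,dt$. Then $|w|\le\delta$, and Wirtinger's inequality gives $\|w\|_{L^2}\le\|u_\theta\|_{L^2}\le\sqrt{2E_0}$. On each circle, $w_s$ has mean zero and $u_s-w_s$ is constant, so
$$\int_{S^1}\nabla u\cdot\nabla w\,d\theta=\int_{S^1}\big(|w_s|^2+|u_\theta|^2\big)\,d\theta .$$
Let $\chi(s)$ equal $1$ on $[a,b]$ and decrease linearly to $0$ at $a-1$ and $b+1$. Integrating by parts and using (1), we get
$$\begin{aligned}\int_{Z(a,b)}|u_\theta|^2\le\int_Q\chi\,\nabla u\cdot\nabla w&=-\int_Q\chi\,w\cdot\Delta u-\int_Q\chi'\,w\cdot u_s\\&\le\sqrt{2E_0}\,\|\tau(u)\|_{L^2(Q)}+2AE_0\,\delta+\sqrt{8\pi E_0}\;\delta .\end{aligned}$$
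The lemma follows, since $\frac12|\nabla u|^2=|u_\theta|^2+\frac12\operatorname{Re}\phi$ in the coordinate $z=s+i\theta$. ∎

## 5. Proof of Theorem 1

Regard $u_n$ as a map on the flat cylinder $Z_n=Z(-X_n,X_n)$. Its energy there is at most $E_0$. For large $n$ we have $\rho\le1$ on the collar, so
$$\int_{Z_n}|\tau(u_n)|^2\,ds\,d\theta=\int_{Z_n}\rho^2\,|\tau_{g_n}(u_n)|^2\,dv_{g_n}\to0.\tag{5}$$

**Proof of (i).** Consider families of $k\ge0$ real sequences $t_n^1,\dots,t_n^k$, defined along a common subsequence. Call such a family *admissible* if

- $X_n-|t_n^j|\to\infty$ for all $j$, and $|t_n^j-t_n^l|\to\infty$ for $j\ne l$;
- each $u_n(t_n^j+\cdot,\cdot)$ converges to a nontrivial bubble branch.

The empty family is admissible, and admissibility passes to subsequences. By (B2), an admissible family yields, for large $n$, $k$ disjoint subcylinders each of energy at least $\varepsilon_0/2$. Hence $k\le2E_0/\varepsilon_0$.

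Choose an admissible family with $k$ as large as possible. Pass to its subsequence, and then to one along which the order of the $t_n^j$ does not depend on $n$. List them as $s_n^1<\dots<s_n^k$, and put $\bar m=k+1$, $s_n^0=-X_n$ and $s_n^{\bar m}=X_n$. Then all gaps tend to infinity and (i) holds.

**Proof of (ii).** Fix $m$ and set
$$\delta_n(\lambda)=\sup_{s\in I_n^m(\lambda)}\operatorname{osc}(u_n;\{s\}\times S^1),$$
which is nonincreasing in $\lambda$. If (ii) fails, there is $\eta>0$ with $\limsup_n\delta_n(\lambda)>\eta$ for every $\lambda$. Along a subsequence we can then choose $t_n$ with
$$t_n-s_n^{m-1}\to\infty,\qquad s_n^m-t_n\to\infty,\qquad\operatorname{osc}(u_n;\{t_n\}\times S^1)>\eta .$$
By (5), a further subsequence of $u_n(t_n+\cdot,\cdot)$ converges to a bubble branch. By (B1), this branch is nontrivial. Adding $t_n$ to our family gives an admissible family with $k+1$ members, a contradiction.

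**Proof of (iii).** Corollary 3 and the hypotheses give $\|\Phi(u_n)\|_{L^1(M_n)}\to0$. The $L^1$ norm of a quadratic differential is the same for the flat and the hyperbolic metric. Apply Lemma 4 with $(a,b)=I_n^m(\lambda+2)$ and $\delta=\delta_n(\lambda)$. Together with (5), it gives
$$\limsup_{n\to\infty}E\big(u_n;I_n^m(\lambda+2)\times S^1\big)\le C\limsup_{n\to\infty}\delta_n(\lambda).$$
By (ii), the right side tends to $0$ as $\lambda\to\infty$. ∎

## 6. Remark: the constant 4 is sharp

Although Theorem 1 does not need this, no constant smaller than $4$ works in Proposition 2 for all genera.

Suppose that the universal covering of $M$ is injective on $\{|z|<r\}$. For $0\le\beta\in C_c^\infty(0,r)$, let $\Psi=\beta(|z|)z^{-1}dz^2$ on this disc, extended by zero to $M$. By (4), $P_g\Psi=0$. Since $\psi_{\bar z}=\beta'(|z|)/(2|z|)$,
$$\|\Psi\|_{L^1}=2\pi\int_0^r\beta(t)\,dt,\qquad\|\bar\partial\Psi\|_{L^1}=\frac\pi2\int_0^r(1-t^2)\,|\beta'(t)|\,dt .$$
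Let $\beta$ rise monotonically to $1$ near $0$, stay equal to $1$, and fall monotonically to $0$ near $r$. As the two transition intervals shrink, the ratio of these norms tends to $4r/(2-r^2)$.

The genus $\gamma$ surface glued from a regular hyperbolic $4\gamma$-gon contains an embedded disc of hyperbolic radius $\operatorname{arcosh}\cot\frac{\pi}{4\gamma}$, which tends to infinity with $\gamma$. So $r$ can be taken arbitrarily close to $1$, and the ratio arbitrarily close to $4$.
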